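\documentclass[10pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand\bR{\mathbb{R}}
\newcommand\bC{\mathbb{C}}
\newcommand\bE{\mathbb{E}}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cT{\mathcal{T}}
\newcommand\frH{\mathfrak{H}}
\newcommand\ii{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A dimension-free weighted $L_p$-theory for second-order elliptic and parabolic systems on a half space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
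We prove weighted $L_p$-estimates for strongly coupled elliptic and parabolic systems which hold uniformly in the number of space variables. The coefficients are measurable functions of time satisfying the Legendre-Hadamard condition, and the full range of weights is covered. For symmetric systems every $p\in(1,\infty)$ is allowed. For the class of systems of angle $\omega$ the exact condition is $|1-2/p|<\cos\omega$, and beyond this threshold the constants can grow exponentially with the dimension. We deduce solvability in infinitely many variables and dimension-free estimates for stochastic systems. The main tool is an $L_p$-energy inequality which does not require $L_p$-dissipativity.
\end{abstract}

\section{Introduction}

Our subject is the Dirichlet problem in $\bR^d_+=\{x=(x^1,x'):x^1>0\}$ for the elliptic system
\begin{equation}\label{ell}
A^{ij}u_{x^ix^j}=f
\end{equation}
and for the parabolic system
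\begin{equation}\label{par}
u_t=A^{ij}(t)u_{x^ix^j}+f .
\end{equation}
Here $u$ takes values in $\bC^{d_1}$ and the $A^{ij}$ are $d_1\times d_1$ matrices.

Krylov \cite{kr99} solved the Laplace and heat equations in Sobolev spaces with the weight $(x^1)^{\theta-d}$, $d-1<\theta<d-1+p$, as a basis for the theory of stochastic equations \cite{KrL}; see \cite{DK15,KN} for single equations with rough coefficients. Kim and Lee \cite{KL} began the corresponding theory for systems, in a smaller range of $\theta$. The full range was reached by Kim, Kim and Lee \cite{KKL}. Kim and Lee pointed out a difference between the two subjects: single equations can be treated by integration by parts, whereas for systems this seemed impossible when $p\ne2$. They used sharp functions instead. This method, like the others used for general systems (see \cite{DK11,GV}), gives estimates which depend on $d$.

For single equations with real coefficients the dimension plays no role. Stein \cite{St83} proved this for the Laplacian, and Krylov and Priola \cite{KP} proved it for time-dependent coefficients in $\bR^d$. The method of \cite{KP} applies to some systems, but it can only add operators which act in the same way on all components. Dimension-free bounds are also known under conditions which make the semigroup contractive in $L_p$ \cite{CD}. For systems such conditions are restrictive \cite{CM06,DLP}: if $p\ne2$, they fail even for $u_t=\mathrm{diag}(1,K)u_{xx}$ on the line when $K$ is large.

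We show that contractivity is not needed. If the symbol $A^{ij}(t)\xi_i\xi_j$ is Hermitian with eigenvalues between $\delta|\xi|^2$ and $K|\xi|^2$, then the weighted estimates for \eqref{ell} and \eqref{par} hold for all $p\in(1,\infty)$, with a constant depending only on $p,\theta-d,d_1,\delta,K$. If the numerical range of the symbol lies in a sector of half-angle $\omega$, the same is true when $|1-2/p|<\cos\omega$, and this condition is sharp. We obtain as a consequence an existence theorem for strongly coupled systems in infinitely many variables, where Calder\'on-Zygmund theory is unavailable. The constant must depend on $d_1$, as we also prove. In particular no uniformity is claimed for systems with $d_1=d$.

The proof is an integration by parts for systems. We replace $|u|^2$ by its Gaussian average $P_\sigma|u|^2$ and show that, when $f=0$ and $p\ge2$,
$$
\frac{d}{dt}\int(P_\sigma|u|^2)^{p/2}dx+\frac{p\delta}4\int(P_\sigma|u|^2)^{p/2-1}P_\sigma|u_x|^2dx\le\frac N\sigma\int(P_\sigma|u|^2)^{p/2}dx,
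$$
with $N$ independent of $d$. What obstructs the usual computation is the variation of the direction $u/|u|$. After averaging, this variation is of lower order, uniformly in $d$ (Theorem \ref{polar}).

Section \ref{gauss} contains two inequalities with Gaussian weights. The results are stated in section \ref{results}. Section \ref{prelim} collects facts about the heat semigroup and evolution operators. The energy inequality and its consequences are in section \ref{main}, and the proofs are completed in section \ref{proofs}.

Repeated indices are summed, $u_j=D_ju=u_{x^j}$, and $\langle v,w\rangle=\sum_kv^k\bar w^k$. For vectors, matrices and arrays such as $u_x$ and $u_{xx}$, $|\cdot|$ is the Euclidean norm of all entries, while $\|\cdot\|$ is an operator norm. We put $p'=p/(p-1)$. The operator $P_\sigma=e^{\sigma\Delta/2}$ is convolution with the Gaussian density of covariance $\sigma I$. We write $P=P_1$ and denote its kernel by $\varphi$. Unless stated otherwise, constants $N$ never depend on $d$.

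\section{Two inequalities with Gaussian weights}\label{gauss}

The first result is a G\aa rding inequality whose lower-order term does not grow with the dimension. It is closely related to quantum de Finetti theorems in which only one of the two dimensions enters the error \cite{BPH}. We give a direct proof.

\begin{theorem}\label{garding}
Let $\gamma$ be a Gaussian measure on $\bR^n$ with covariance $I$. Let $H^{ij}=(H^{ji})^*$ be $d_1\times d_1$ matrices such that
$$
\delta|\zeta|^2|v|^2\le\langle H^{ij}v,v\rangle\bar\zeta_i\zeta_j\le K|\zeta|^2|v|^2,\qquad\zeta\in\bC^n,\ v\in\bC^{d_1}.
$$
Then there is $N=N(d_1,\delta,K)$ such that for all $U\in W^1_2(\gamma;\bC^{d_1})$
$$
\int\langle H^{ij}U_j,U_i\rangle\,d\gamma\ge\frac\delta2\int|U_x|^2d\gamma-N\int|U|^2d\gamma .
$$
\end{theorem}

\begin{proof}
\textbf{Step 1}. We claim that there is $\varepsilon=\varepsilon(d_1,\delta,K)>0$ with the following property. Let $X=(X_{kr})$ be a self-adjoint $d_1\times d_1$ matrix of operators on a Hilbert space. Assume that $\|X_{kr}\|\le2K$, that $\bar v^kv^rX_{kr}\ge\delta|v|^2$ for $v\in\bC^{d_1}$, and that all commutators of entries have norm at most $\varepsilon$. Then $X\ge\delta/2$.

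Otherwise there are counterexamples $X^{(m)}$, on spaces $\mathcal H_m$, whose commutators tend to zero. Consider the $C^*$-algebra of bounded sequences of operators on the $\mathcal H_m$ modulo sequences tending to zero in norm. In this algebra the entries of $X=(X^{(m)})_m$ commute and $X_{kr}^*=X_{rk}$. Together with the identity they therefore generate an algebra of continuous functions on a compact space. At each point of that space $X$ is a numerical matrix which is $\ge\delta$. Hence $\psi(X)=0$ for $\psi(\lambda)=(\delta-\lambda)_+$, which means $\|\psi(X^{(m)})\|\to0$. But these norms are at least $\delta/2$.

\textbf{Step 2}. For an $n\times n$ matrix $h$ let $L_h=h^{ij}D_i^*D_j$, with adjoints taken in $L_2(\gamma)$. The space of Hermite polynomials of degree $l$ is invariant under $L_h$. When it is identified with the $l$-th symmetric tensor power of $\bC^n$, $L_h$ acts as the sum of the $l$ operators $I\otimes\dots\otimes h\otimes\dots\otimes I$. Thus on this space
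$$
\|L_h\|\le l\|h\|,\qquad[L_h,L_{h'}]=L_{[h,h']},\qquad L_h\ge\delta l\ \text{ if }h\ge\delta .
$$
Let $h_{kr}=(H^{ij}_{kr})_{i,j}$. By polarization $\|h_{kr}\|\le2K$. The operators $X_{kr}=l^{-1}L_{h_{kr}}$ have commutators of norm at most $8K^2/l$, so Step 1 applies if $l\ge l_0:=8K^2/\varepsilon$. For $U$ in the $l$-th Hermite space the left side of the assertion is $l(XU,U)$, and $\int|U_x|^2d\gamma=l\int|U|^2d\gamma$. Hence the assertion holds with $N=0$ if $l\ge l_0$, and with $N=(2Kd_1+\delta)l_0$ if $l<l_0$. Different Hermite spaces are orthogonal for all three forms, so we may sum over $l$.
\end{proof}

In the next theorem $\Pi$ describes the local direction of $u$. The obvious bound for the left side of \eqref{J} is a multiple of $\cD$; the point is that only $\sqrt\cD$ appears.

\begin{theorem}\label{polar}
Let $q\ge1$ and $0\ne u\in W^1_2(\bR^d;\bC^{d_1})$. Put
$$
\Gamma=P(uu^*),\quad\rho=\tr\Gamma=P|u|^2,\quad\Pi=\Gamma/\rho,\quad
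\Phi=\int\rho^q\,dy,\quad\cD=\int\rho^{q-1}P|u_x|^2\,dy .
$$
Then
\begin{equation}\label{J}
J:=\int\rho^q|D\Pi|^2dy\le\sqrt{q\,\Phi\,\cD}.
\end{equation}
\end{theorem}

\begin{proof}
The function $\rho$ is smooth, positive, bounded and integrable. By the Cauchy-Schwarz inequality,
\begin{equation}\label{crude}
|D\log\rho|+|D\Pi|\le6\,(P|u_x|^2/\rho)^{1/2}.
\end{equation}
Let $\pi_y$ be the probability measure $\rho(y)^{-1}|u(x)|^2\varphi(x-y)dx$. Direct differentiation gives the matrix Li-Yau inequality (cf. \cite{Ha})
\begin{equation}\label{LY}
D^2\log\rho(y)=\mathrm{Cov}(\pi_y)-I\ge-I .
\end{equation}
By Jensen's inequality $\exp(\frac12\int|x-y|^2d\pi_y)\le\|u\|_2^2/\rho(y)$, and $\rho(y)\ge ce^{-|y|^2}$ for some $c>0$. So $D\log\rho$, $D^2\log\rho$ and $D\Pi$ grow at most polynomially. This justifies the integrations by parts below, and \eqref{crude} justifies the use of Fubini's theorem.

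Put $g=\rho^{q-1}$ and $k_x(y)=g(y)\varphi(x-y)$. By \eqref{LY}, $-D^2\log k_x\le qI$. Hence for $e\in\bR^d$
\begin{equation}\label{fisher}
\int\frac{(e\cdot Dk_x)^2}{k_x}\,dy=-\int k_x\,(e\cdot D)^2\log k_x\,dy\le q|e|^2Pg(x).
\end{equation}
Let $X=\Pi-\frac12(\tr\Pi^2)I$. Since $\Pi\ge0$ and $\tr\Pi=1$, the eigenvalues of $X$ lie in $[-\frac12,\frac12]$. From $D_j\Gamma=\rho D_j\Pi+\Pi D_j\rho$ we get $\rho|D\Pi|^2=\tr(D_j\Gamma\,D_jX)$. As $D_j\Gamma=P(u_ju^*+uu_j^*)$, it follows that
\begin{align*}
J&=2\re\iint k_x(y)\langle D_jX(y)u_j(x),u(x)\rangle\,dydx\\
&=-2\re\iint D_jk_x(y)\langle X(y)u_j(x),u(x)\rangle\,dydx
\le\int|u(x)|\int|D_jk_x(y)u_j(x)|\,dydx .
\end{align*}
Apply \eqref{fisher} to the gradients of the real and imaginary parts of the components of $u$ at $x$. Since $\int k_xdy=Pg(x)$, the Cauchy-Schwarz inequality bounds the inner integral by $\sqrt q\,|u_x(x)|Pg(x)$. Finally,
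$$
\int|u||u_x|Pg\,dx=\int gP(|u||u_x|)\,dy\le\sqrt{\Phi\cD},
$$
which gives \eqref{J}.
\end{proof}

\section{A dimension-free weighted $L_p$-theory for systems}\label{results}

Let $M$ be multiplication by $x^1$ and let $T\in(-\infty,\infty]$. Put
$$
\|u\|^p_{p,\theta}=\int_{-\infty}^T\int_{\bR^d_+}|u|^p(x^1)^{\theta-d}dxdt,\qquad
[u]_{p,\theta}=\|M^{-1}u\|_{p,\theta}+\|u_x\|_{p,\theta}+\|Mu_{xx}\|_{p,\theta}.
$$
For functions of $x$ alone the time integral is omitted. The space $\frH^2_{p,\theta}(T)$ is defined by the norm $[u]_{p,\theta}+\|Mu_t\|_{p,\theta}$. Cutting off in $\log x^1$, then in $(t,x')$, and mollifying shows that $C^\infty_0(\bR\times\bR^d_+)$ is dense in $\frH^2_{p,\theta}(\infty)$, and similarly in the elliptic case.

Symmetrizing does not change the system, so we always take $A^{ij}=A^{ji}$. We write $\cA u=A^{ij}u_{x^ix^j}$ and $A(t,\xi)=A^{ij}(t)\xi_i\xi_j$. In a fixed dimension the following is known.

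\begin{theorem}[{\cite[Theorem 2.1]{KKL}}]\label{known}
Let $p\in(1,\infty)$, $\theta\in(d-1,d-1+p)$ and $\lambda\ge0$. Let the $A^{ij}(t)$ be bounded and measurable, with $\re\langle A(t,\xi)v,v\rangle\ge\delta|\xi|^2|v|^2$. If $\|Mf\|_{p,\theta}<\infty$, then $u_t=\cA u-\lambda u+f$ has a unique solution $u\in\frH^2_{p,\theta}(T)$, and $\lambda\|Mu\|_{p,\theta}+\sqrt\lambda\|Mu_x\|_{p,\theta}<\infty$.
\end{theorem}

Our condition on the coefficients involves the number
$$
\kappa_p=\frac{|p-2|}{2\sqrt{p-1}}=\kappa_{p'}.
$$

\begin{assumption}\label{ass}
The $A^{ij}(t)$ are measurable, and there are $\delta,K>0$ such that, for all $t$, all $\xi\in\bR^d$ and all unit $v\in\bC^{d_1}$,
$$
\|A(t,\xi)\|\le K|\xi|^2,\qquad
\re\langle A(t,\xi)v,v\rangle\ge\kappa_p|\im\langle A(t,\xi)v,v\rangle|+\delta|\xi|^2 .
$$
\end{assumption}

\begin{remark}
(i) For a symmetric system, that is, one with Hermitian $A(t,\xi)$, this is the Legendre-Hadamard condition, whatever $p$ is.

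(ii) Say that a Legendre-Hadamard system has angle $\omega\in[0,\pi/2)$ if $|\arg\langle A(t,\xi)v,v\rangle|\le\omega$. It satisfies Assumption \ref{ass} if $\kappa_p\tan\omega<1$, that is, if $|1-2/p|<\cos\omega$.

(iii) For $d_1=1$ the assumption is the strict form of the dissipativity criterion of \cite{CM05}. For $d_1\ge2$ it does not imply dissipativity.
\end{remark}

\begin{theorem}\label{thm par}
Let $p\in(1,\infty)$, $\theta\in(d-1,d-1+p)$, and let Assumption \ref{ass} hold. If $\|Mf\|_{p,\theta}<\infty$, the unique solution $u\in\frH^2_{p,\theta}(T)$ of \eqref{par} satisfies
\begin{equation}\label{est par}
[u]_{p,\theta}+\|Mu_t\|_{p,\theta}\le N\|Mf\|_{p,\theta},\qquad N=N(p,\theta-d,d_1,\delta,K).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm ell}
Assume in addition that the $A^{ij}$ are constant. For every $f=f(x)$ with $\|Mf\|_{p,\theta}<\infty$, system \eqref{ell} has a unique solution with $[u]_{p,\theta}<\infty$, and
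\begin{equation}\label{est ell}
[u]_{p,\theta}\le N\|Mf\|_{p,\theta},\qquad N=N(p,\theta-d,d_1,\delta,K).
\end{equation}
\end{theorem}

Neither the restriction on the angle nor the dependence on $d_1$ can be removed.

\begin{theorem}\label{thm sharp}
Let $p\in(1,\infty)$, $p\ne2$, and fix $\theta-d\in(-1,p-1)$.

(i) Let $0<\omega<\pi/2$, $d_1=1$, $x=(y,z)\in\bR^n\times\bR^n$, and $\cA=e^{\ii\omega}\Delta_y+e^{-\ii\omega}\Delta_z$. The best constants in \eqref{est par} and \eqref{est ell} are bounded in $d=2n$ if and only if $|1-2/p|<\cos\omega$. If $|1-2/p|>\cos\omega$, they are at least $c^d$ for large $d$, where $c=c(p,\omega)>1$.

(ii) There are $K=K(p)$, $c=c(p)>1$, and real diagonal systems with constant coefficients, $d_1=2^d$ and $|\xi|^2\le A(\xi)\le K|\xi|^2$, for which the best constant in \eqref{est par} is at least $c^d$ for large $d$.
\end{theorem}

Next let $x'=(x^2,x^3,\dots)$ run over the infinite torus $\mathbb T^\infty$ with its Haar probability measure. Fix $\alpha\in(-1,p-1)$ and define the norms above, with $T=\infty$, using the weight $(x^1)^\alpha$. Let $\frH$ be the closure, in the norm $[u]+\|Mu_t\|$, of the finite sums of functions $\psi(t,x^1)e^{\ii k\cdot x'}$. Here $\psi\in C_0^\infty(\bR\times\bR_+;\bC^{d_1})$ and $k$ is a finitely supported integer sequence.

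\begin{corollary}\label{cor inf}
Let $A^{ij}(t)$, $i,j=1,2,\dots$, satisfy Assumption \ref{ass} for all finitely supported $\xi$. Then $M(\partial_t-\cA)$ extends to an isomorphism of $\frH$ onto $L_p(\bR\times\bR_+\times\mathbb T^\infty,(x^1)^\alpha dxdt)$.
\end{corollary}

Finally, let $w^1,w^2,\dots$ be independent Wiener processes. Processes are extended by zero to $t<0$, and $|g|^2=\sum_k|g^k|^2$.

\begin{corollary}\label{cor stoch}
Let $p\ge2$ and $\theta\in(d-1,d-1+p)$. Let the $A^{ij}$ be predictable, independent of $x$, and satisfy Assumption \ref{ass} with nonrandom $\delta,K$. For predictable $f,g$ making the right side below finite, the system
$$
du=(\cA u+f)\,dt+g^kdw^k_t,\qquad u(0)=0,
$$
has a unique predictable solution with $\bE[u]^p_{p,\theta}<\infty$, and
$$
\bE[u]_{p,\theta}^p\le N(p,\theta-d,d_1,\delta,K)\,\bE\big(\|Mf\|^p_{p,\theta}+\|g\|^p_{p,\theta}+\|Mg_x\|^p_{p,\theta}\big).
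$$
\end{corollary}

\section{Preliminary estimates: the heat semigroup and evolution operators}\label{prelim}

By the Khintchine-Kahane inequality, a bounded linear operator between Hilbert space valued $L_p$-spaces extends to $\ell_2$-sequences of such functions, with its norm multiplied by at most $N(p)$. We use this without further mention.

\begin{lemma}\label{classical}
Let $p\in(1,\infty)$. The following hold on $\bR^d$ with $N=N(p)$.

(i) $\|\sup_\sigma P_\sigma|f|\|_p+\big\|(\int_0^\infty|DP_\sigma f|^2d\sigma)^{1/2}\big\|_p\le N\|f\|_p$.

(ii) $N^{-1}\|\Delta f\|_p\le\|f_{xx}\|_p\le N\|\Delta f\|_p$, and $\|c^{ij}f_{x^ix^j}\|_p\le N\|c\|\|\Delta f\|_p$ for every complex $d\times d$ matrix $c$.

(iii) $\sqrt\sigma\|DP_\sigma f\|_p+\sigma\|\Delta P_\sigma f\|_p\le N\|f\|_p$, and $\|f_x\|_p\le\varepsilon\|f_{xx}\|_p+N\varepsilon^{-1}\|f\|_p$.

(iv) If $p\ge2$, then $\int_0^\infty\|\sqrt\sigma DP_\sigma f\|_p^p\,d\sigma/\sigma\le N\|f\|_p^p$.
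\end{lemma}

\begin{proof}
These facts are classical. Stein's theorem \cite{St83} says that $\|f_x\|_p$ and $\|(-\Delta)^{1/2}f\|_p$ are equivalent, with constants depending only on $p$. Combined with the maximal, square function and analyticity estimates for symmetric diffusion semigroups \cite{Co,St70}, it gives (i), (iii) and the first part of (ii). The second part of (ii) follows from (i) and
$$
(c^{ij}f_{x^ix^j},\phi)=\int_0^\infty(c^{ij}D_jP_\sigma\Delta f,D_iP_\sigma\phi)\,d\sigma .
$$
For (iv) use $\sigma|DP_\sigma f|^2\le P_\sigma|f|^2$, H\"older's inequality and (i).
\end{proof}

The next lemma rests on a form of the reverse logarithmic Sobolev inequality (cf. \cite{BGL}).

\begin{lemma}\label{root}
If $s>1$ and $0\le g\in C_0^\infty(\bR^d)$, then
$$
\int_0^\infty\big\|\sqrt\sigma D\sqrt{P_\sigma g}\big\|_{2s}^{2s}\,\frac{d\sigma}\sigma\le N(s)\|g\|_s^s .
$$
\end{lemma}

\begin{proof}
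Assume $g\not\equiv0$. Let $Y$ be a standard Gaussian vector and $G=g(x+\sqrt\sigma Y)/P_\sigma g(x)$. Then $\bE G=1$ and $b:=\sqrt\sigma D\log P_\sigma g(x)=\bE\,GY$. By the inequalities of Jensen and H\"older,
$$
e^{z\cdot b}\le\bE\,Ge^{z\cdot Y}\le(\bE G^s)^{1/s}e^{s'|z|^2/2}.
$$
With $z=b/s'$ we get $|b|^{2s}\le N(\log\bE G^s)^s\le N(\bE G^s-1)$. This means that
$$
\big|\sqrt\sigma D\sqrt{P_\sigma g}\big|^{2s}\le N\big(P_\sigma(g^s)-(P_\sigma g)^s\big).
$$
Compact support was not used, so we may replace $g,\sigma$ by $P_{\sigma/2}g,\sigma/2$. Integration in $x$ then gives
$\|\sqrt\sigma D\sqrt{P_\sigma g}\|_{2s}^{2s}\le N(\psi(\sigma/2)-\psi(\sigma))$, where $\psi(\sigma)=\|P_\sigma g\|_s^s$ is decreasing. The integral of this difference against $d\sigma/\sigma$ is at most $\psi(0)\log2$.
\end{proof}

From here to the end of section \ref{main}, Assumption \ref{ass} is in force and $N$ may depend on $p,d_1,\delta,K$. For fixed $k,r$, the real and imaginary parts of the $d\times d$ matrix $(A^{ij}_{kr})_{i,j}$ are symmetric with norm at most $K$. Hence
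\begin{equation}\label{entries}
\|(A^{ij}_{kr})_{i,j}\|\le2K,\qquad|\langle A^{ij}a_j,b_i\rangle|\le2Kd_1|a||b|\quad(a_j,b_i\in\bC^{d_1}).
\end{equation}

Let $G\subset\bR^d$ be open. We extend functions on $G$ by zero. By Plancherel's theorem $\re\int\langle A^{ij}u_j,u_i\rangle dx\ge\delta\|u_x\|_2^2$ on $\mathring W^1_2(G)$. So for $h\in L_2(G)$ the problem $u_t=\cA u$, $u(s)=h$, has a unique weak solution in $C([s,\infty);L_2)\cap L_{2,loc}([s,\infty);\mathring W^1_2(G))$. We write $u(t)=\cT(t,s)h$. Three properties follow from uniqueness.

\emph{Scaling.} Parabolic dilations and time shifts preserve Assumption \ref{ass}.

\emph{Duality.} $\cT(t,s)^*$ is the evolution operator from $-t$ to $-s$ for the coefficients $A^{ij}(-\,\cdot)^*$, which satisfy Assumption \ref{ass} with $p'$ in place of $p$.

\emph{Splitting.} If $G=\bR^d$ and $0\le\sigma\le\delta(t-s)$, then
\begin{equation}\label{split}
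\cT(t,s)=P_\sigma\tilde\cT(t,s)=\tilde\cT(t,s)P_\sigma .
\end{equation}
Here $\tilde\cT$ corresponds to $\cA-\frac{\sigma}{2(t-s)}\Delta$, with $t,s$ fixed, and this operator satisfies Assumption \ref{ass} with $\delta/2$ and $2K$. If $G=\bR^d_+$, the same holds with the Laplacian and the heat semigroup $P'_\sigma$ in the variables $x'$.

We also need the evolution in the normal variable. Let $k=k_{t,r}$ be the fundamental solution of $v_t=A^{11}(t)v''$ on the line. For $l=0,1$ and $\phi$ on $\bR_+$, put $E_l(t,r)\phi=k^{(l)}*\tilde\phi$, where $\tilde\phi$ is the odd extension of $\phi$ if $l=0$ and the even one if $l=1$. By reflection, a weak solution of $v_t=A^{11}v''+\phi_0+\phi_1'$ on $\bR_+$ which vanishes at $0$ satisfies
\begin{equation}\label{duhamel}
v(t)=E_0(t,t-1)v(t-1)+\sum_{l=0,1}\int_{t-1}^tE_l(t,r)\phi_l(r)\,dr .
\end{equation}
Define the norm $\|\phi\|_{W_p}^p=\sum_{n\ge0}\|\phi\|^p_{L_2(n,n+1)}$.

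\begin{lemma}\label{oned}
For $0<\tau=t-r\le1$, $0<\nu<1$, $x>0$ and $l=0,1$,
$$
|E_l(t,r)\phi(x)|\le N\tau^{-l/2-1/4}\|\phi\|_{W_p},\qquad
|E_l(t,r)\phi(x)|\le N\tau^{-(l+\nu)/2}(x\wedge1)^\nu\|\phi\|_\infty .
$$
\end{lemma}

\begin{proof}
The Fourier transform of $k$ solves $\dot y=-\xi^2A^{11}(t)y$. For $\tau=1$, differentiation of this equation bounds its $n$-th derivative in $\xi$ by $N(n)(1+|\xi|)^ne^{-\delta\xi^2}$. By scaling,
$$
|k^{(n)}(x)|\le N\tau^{-(n+1)/2}(1+x^2/\tau)^{-1},\qquad n=0,1,2.
$$
The Cauchy-Schwarz inequality on unit intervals gives the first estimate. The function $E_l\phi$ is odd and bounded by $N\tau^{-l/2}\|\phi\|_\infty$, and its derivative is bounded by $N\tau^{-(l+1)/2}\|\phi\|_\infty$. This gives the second.
\end{proof}

\section{Main estimates: an $L_p$-energy inequality and its consequences}\label{main}

\begin{theorem}\label{energy}
Let $p\ge2$, $\sigma>0$, and let $u(t)=\cT(t,s)h$ on an arbitrary open set $G$. Put $\rho=P_\sigma|u|^2$. Then $\int\rho^{p/2}dy$ is locally absolutely continuous in $t$, and for almost every $t$
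$$
\frac d{dt}\int_{\bR^d}\rho^{p/2}dy+\frac{p\delta}4\int_{\bR^d}\rho^{p/2-1}P_\sigma|u_x|^2dy\le\frac{N(p,d_1,\delta,K)}\sigma\int_{\bR^d}\rho^{p/2}dy .
$$
\end{theorem}

\begin{proof}
By scaling let $\sigma=1$. We use the notation of Theorem \ref{polar} with $q=p/2$, and put $g=\rho^{q-1}$ and $\beta=D\rho/(2\rho)$. Then $Dg=(p-2)g\beta$. Times at which $u(t)=0$ need no consideration.

\textbf{Step 1}. For each $y$ the function $\rho(\cdot,y)$ is absolutely continuous, and
$$
\rho_t=-2\re P\langle A^{ij}u_j,u_i\rangle+2\re D_iP\langle A^{ij}u_j,u\rangle .
$$
This is integrable in $(t,y)$ over finite time intervals and $\rho$ is bounded, so $\Phi'=q\int g\rho_t\,dy$. By \eqref{crude} we may integrate by parts, and
\begin{equation}\label{derivative}
\Phi'=-p\int g(y)\re\big(A^{ij}u_j,\,u_i+(p-2)\beta_i(y)u\big)_y\,dy,
\end{equation}
where $(\phi,\psi)_y=\int\langle\phi,\psi\rangle\varphi(x-y)dx$.

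Fix $t$ and $y$, so that $\beta=\beta(y)$ is a constant vector, and drop the subscript $y$. Put $z_j=u_j-\beta_ju$. Since $2\re(u_j,u)=D_j\rho$, we have $\re(z_j,u)=0$, and therefore
\begin{equation}\label{pyth}
(z_j,z_j)+|\beta|^2\rho=P|u_x|^2 .
\end{equation}
Write $A^{ij}=S^{ij}+\ii B^{ij}$ with Hermitian $S^{ij}=S^{ji}$ and $B^{ij}=B^{ji}$. The real part in \eqref{derivative} equals
$$
\re\big(A^{ij}(z_j+\beta_ju),\,z_i+(p-1)\beta_iu\big)=\cE+p\re(S^{ij}z_j,\beta_iu),
$$
where
$$
\cE=(S^{ij}z_j,z_i)+(p-1)(S^{ij}\beta_ju,\beta_iu)-(p-2)\im(B^{ij}z_j,\beta_iu).
$$

\textbf{Step 2}. We bound $\cE$ from below with the help of one extra variable $x^0$. Write $\beta=|\beta|e$ with $|e|=1$. Let $\gamma$ be the Gaussian measure on $\bR^{1+d}$ with mean $(0,y+2\beta)$ and covariance $I$. Put
$$
m(x^0,x)=e^{|\beta|x^0-\beta\cdot(x-y)},\qquad U=mu .
$$
Then $U_0=|\beta|mu$ and $U_j=mz_j$, and the projection of the measure $m^2d\gamma$ to $\bR^d$ is $\varphi(x-y)dx$. Hence $\cE=\sum_{i,j=0}^d\int\langle H^{ij}U_j,U_i\rangle d\gamma$, where for $i,j\ge1$
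$$
H^{ij}=S^{ij},\qquad H^{00}=(p-1)S^{ij}e_ie_j,\qquad H^{0j}=(H^{j0})^*=\tfrac{\ii}2(p-2)B^{ij}e_i .
$$
To verify the hypothesis of Theorem \ref{garding}, take a unit vector $v$ and consider the real quadratic forms $a[\xi]=\re\langle A(t,\xi)v,v\rangle$ and $b[\xi]=\im\langle A(t,\xi)v,v\rangle$. After multiplying $\zeta\in\bC^{1+d}$ by a number of modulus one, we may assume that $\zeta=(\zeta_0,\eta+\ii\xi)$ with $\zeta_0,\eta,\xi$ real. Put $\chi=\sqrt{p-1}\,\zeta_0e$. Then
\begin{align*}
\sum_{i,j=0}^d\langle H^{ij}v,v\rangle\bar\zeta_i\zeta_j
&=a[\eta]+\tfrac12(a-\kappa_pb)[\xi+\chi]+\tfrac12(a+\kappa_pb)[\xi-\chi]\\
&\ge\delta(|\eta|^2+|\xi|^2+|\chi|^2)\ge\delta|\zeta|^2 .
\end{align*}
The same expression is at most $(1+\kappa_p)(p-1)K|\zeta|^2$. Theorem \ref{garding} and \eqref{pyth} now give
\begin{equation}\label{lower}
\cE\ge\tfrac\delta2P|u_x|^2-N\rho .
\end{equation}

\textbf{Step 3}. The remaining term involves only the variation of $\Pi$:
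$$
2\re(S^{ij}z_j,\beta_iu)=\beta_i\tr\big(S^{ij}(D_j\Gamma-2\beta_j\Gamma)\big)=\rho\beta_i\tr(S^{ij}D_j\Pi).
$$
Since \eqref{entries} also holds for $S$, this is at most $2Kd_1\rho|\beta||D\Pi|$ in absolute value. By \eqref{pyth}, $\int g\rho|\beta|^2dy\le\cD$. From \eqref{derivative}, \eqref{lower}, Theorem \ref{polar} and Young's inequality,
$$
\Phi'\le-\tfrac{p\delta}2\cD+N\Phi+N\sqrt{\cD J}
\le-\tfrac{p\delta}2\cD+N\Phi+N\cD^{3/4}\Phi^{1/4}\le-\tfrac{p\delta}4\cD+N\Phi ,
$$
as asserted.
\end{proof}

\begin{corollary}\label{Lp}
If $G=\bR^d$ and $p\in(1,\infty)$, then $\|\cT(t,s)h\|_p\le N\|h\|_p$ for all $t>s$.
\end{corollary}

\begin{proof}
Let $p\ge2$ and use \eqref{split} with $\sigma=\delta(t-s)$. By Jensen's inequality, Theorem \ref{energy} and Gronwall's lemma,
$$
\|\cT h\|_p^2\le\|P_\sigma|\tilde\cT h|^2\|_{p/2}\le N\|P_\sigma|h|^2\|_{p/2}\le N\|h\|_p^2 .
$$
The case $p<2$ follows by duality.
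\end{proof}

The next lemma is a dimension-free version, for systems, of Krylov's parabolic Littlewood-Paley inequality \cite{kr94}.

\begin{lemma}\label{LP}
Let $G=\bR^d$, $p\ge2$, and $V(t,x)=\int_0^\infty|D\cT(t,t-\tau)f(t-\tau)(x)|^2d\tau$. Then
$$
\|V\|_{L_{p/2}(\bR^{1+d})}\le N\|f\|^2_{L_p(\bR^{1+d})}.
$$
\end{lemma}

\begin{proof}
For $p=2$ this is the usual energy estimate. Let $p>2$, $s=(p/2)'$, and let $f$ be bounded with compact support. Take $0\le g\in C_0^\infty(\bR^{1+d})$ with $\|g\|_s=1$. We must bound $\iint gV$.

\textbf{Step 1}. Let $h=h(x)$ be real, bounded and Lipschitz, and let $v(r)=\cT(r,t-\tau)F$. By coercivity and \eqref{entries},
$$
\frac d{dr}\int h^2|v|^2dx=-2\re\int\big\langle A^{ij}((hv)_j-h_jv),(hv)_i+h_iv\big\rangle dx\le N\int|h_x|^2|v|^2dx .
$$
H\"older's inequality and Corollary \ref{Lp} yield
\begin{equation}\label{comm}
\int h^2|\cT(t,t-\tau)F|^2dx\le\int h^2|F|^2dx+N\tau\|h_x\|_{2s}^2\|F\|_p^2 .
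\end{equation}
This also holds when $F$ is an $\ell_2$-sequence of $\bC^{d_1}$-valued functions.

\textbf{Step 2}. Let $\varepsilon=\delta/4$ and $d\mu=(\varepsilon\tau)^{-1}d\sigma d\tau$ on $\{\varepsilon\tau\le\sigma\le2\varepsilon\tau\}$. The marginals of $\mu$ are $d\tau$ and $\varepsilon^{-1}\log2\,d\sigma$. Put $F_\sigma=DP_\sigma f$ and $h_\sigma=\sqrt{P_\sigma g}$. On the support of $\mu$, \eqref{split} with $2\sigma$ in place of $\sigma$ gives
$$
|D\cT f|^2=|P_\sigma\tilde\cT F_\sigma|^2\le P_\sigma|\tilde\cT F_\sigma|^2 .
$$
We move $P_\sigma$ to $g$ and apply \eqref{comm} to $\tilde\cT$ with $h=h_\sigma(t)$. The result is $\iint gV\le I_1+NI_2$, where
\begin{align*}
I_1&=\iiint P_\sigma g(t+\tau)\,|F_\sigma(t)|^2\,dx\,d\mu\,dt,\\
I_2&=\iint\|\sqrt\sigma Dh_\sigma(t)\|_{2s}^2\,\|\sqrt\sigma F_\sigma(t-\tau)\|_p^2\,\frac{d\mu}\sigma\,dt .
\end{align*}
Let $\mathbb M$ be the Hardy-Littlewood maximal operator in $t$. Integrating first in $\tau$ and using Lemma \ref{classical}(i),
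$$
I_1\le N\iint\Big(\sup_\sigma P_\sigma\mathbb Mg\Big)\Big(\int_0^\infty|F_\sigma|^2d\sigma\Big)dxdt\le N\|f\|_p^2 .
$$
Since $1/s+2/p=1$, H\"older's inequality, Lemma \ref{root} and Lemma \ref{classical}(iv) give $I_2\le N\|f\|_p^2$.
\end{proof}

\begin{theorem}\label{entire}
For $p\in(1,\infty)$ and $u\in C_0^\infty(\bR^{1+d})$,
$$
\|u_t\|_p+\|u_{xx}\|_p\le N(p,d_1,\delta,K)\|u_t-\cA u\|_p .
$$
\end{theorem}

\begin{proof}
Put $f=u_t-\cA u$. By Lemma \ref{classical}(ii) and \eqref{entries} it suffices to estimate $\Delta u$. For $\phi\in C_0^\infty(\bR^{1+d})$, Duhamel's formula gives
$$
\int(\Delta u,\phi)\,dt=\int\int_0^\infty\big(\Delta\cT(t,t-\tau)f(t-\tau),\phi(t)\big)\,d\tau dt .
$$
We bound the right side by $N\|f\|_p\|\phi\|_{p'}$ for all compactly supported $f,\phi$ which are bounded together with their $x$-derivatives. Duality interchanges $f$ and $\phi$, so let $p\ge2$. If $\tilde\cT$ corresponds to $\cA-\frac\delta2\Delta$, the integrand equals
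$$
-\big(D\tilde\cT(t,t-\tau)f(t-\tau),DP_{\delta\tau}\phi(t)\big).
$$
Now use the Cauchy-Schwarz inequality in $\tau$, H\"older's inequality in $(t,x)$, Lemma \ref{LP} for $\tilde\cT$, and Lemma \ref{classical}(i) for $p'$.
\end{proof}

We turn to the boundary. The following bound plays the role of the Green's function estimates in \cite{KN}.

\begin{lemma}\label{green}
Let $G=\bR^d_+$, $p\in(1,\infty)$, $\nu\in(0,1)$, $\tau=t-s>0$ and $h\in C_0^\infty(\bR^d_+)$. For almost every $a>0$,
$$
\|\cT(t,s)h(a,\cdot)\|_{L_p(\bR^{d-1})}\le\frac{N}{\sqrt\tau}\Big(\frac a{\sqrt\tau}\wedge1\Big)^\nu\int_0^\infty\Big(\frac b{\sqrt\tau}\wedge1\Big)^\nu\|h(b,\cdot)\|_{L_p(\bR^{d-1})}\,db,
$$
where $N=N(\nu,p,d_1,\delta,K)$.
\end{lemma}

\begin{proof}
By scaling we may take $s=0$ and $t=6$. Let $Y_p=L_p(\bR^{d-1};W_p)$, whose dual is $Y_{p'}$. In Steps 1 and 2 we allow any $h\in L_2\cap Y_p$ and put $u(r)=\cT(r,0)h$.

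\textbf{Step 1}. Let $\mathcal Q$ consist of the identity and the scalar operators $c^jD_j$, $c^{ij}D_iD_j$, where $i,j\ge2$, $|(c^j)|\le1$ and $\|(c^{ij})\|\le1$. We claim that
\begin{equation}\label{tang}
\|Q_1Q_2u(r)\|_{Y_p}\le N\|h\|_{Y_p},\qquad Q_1,Q_2\in\mathcal Q,\quad1\le r\le3 .
\end{equation}
Take $\sigma=\delta/3$ and split $\cT(r,0)=P'_{3\sigma}\tilde\cT$. By Lemma \ref{classical}(ii),(iii) the operators $QP'_\sigma$, $Q\in\mathcal Q$, are uniformly bounded on $L_p(\bR^{d-1})$, hence on $Y_p$. It remains to bound $P'_\sigma\tilde\cT$ on $Y_p$, and by duality we may assume $p\ge2$. On the line, $\|\phi\|_{W_p}^2$ is equivalent to $\|P_\sigma|\phi|^2\|_{p/2}$. Using $|P'_\sigma v|^2\le P'_\sigma|v|^2$, Theorem \ref{energy}, and the contractivity of $P'_\sigma$ on $L_{p/2}$, we get
$$
\|P'_\sigma\tilde\cT h\|_{Y_p}^2\le N\|P_\sigma|\tilde\cT h|^2\|_{p/2}\le N\|P_\sigma|h|^2\|_{p/2}\le N\|h\|_{Y_p}^2 .
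$$

\textbf{Step 2}. By the splitting, all tangential derivatives of $u$ are weak solutions on $[1,3]$. For $Q\in\mathcal Q$ and almost every $x'$, the function $v=Qu$ therefore satisfies \eqref{duhamel} for $2\le t\le3$, with
$$
\phi_0=\sum_{i,j\ge2}A^{ij}v_{x^ix^j},\qquad\phi_1=2\sum_{j\ge2}A^{1j}v_j .
$$
By \eqref{entries} and \eqref{tang}, $\|\phi_l(r)\|_{Y_p}\le N\|h\|_{Y_p}$. The first estimate of Lemma \ref{oned} and Minkowski's inequality give
$$
\big\|\sup_{x^1}|Qu(t)|\big\|_{L_p(\bR^{d-1})}\le N\|h\|_{Y_p},\qquad Q\in\mathcal Q,\quad2\le t\le3 .
$$
We use \eqref{duhamel} once more, with $v=u$ and $t=3$, and now apply the second estimate of Lemma \ref{oned}. Since $(1+\nu)/2<1$, we obtain
\begin{equation}\label{decay}
\|\cT(3,0)h(a,\cdot)\|_{L_p(\bR^{d-1})}\le N(a\wedge1)^\nu\|h\|_{Y_p}.
\end{equation}

\textbf{Step 3}. By duality, \eqref{decay} for $\cT(3,0)^*$ and $p'$ implies
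$$
\|\cT(3,0)h\|_{Y_p}\le N\int_0^\infty(b\wedge1)^\nu\|h(b,\cdot)\|_{L_p(\bR^{d-1})}\,db .
$$
Combining this with \eqref{decay} for $\cT(6,3)$ finishes the proof.
\end{proof}

\section{Proof of Theorems \ref{thm par}, \ref{thm ell}, \ref{thm sharp} and the corollaries}\label{proofs}

\begin{proof}[\textbf{Proof of Theorem \ref{thm par}}]
By Theorem \ref{known} we may extend $f$ by zero and take $T=\infty$. By density we may assume $u\in C_0^\infty(\bR\times\bR^d_+)$.

\textbf{Step 1}. We estimate $M^{-1}u$. Put $c=(\theta-d+1)/p\in(0,1)$ and choose $\nu$ with $\max(c,1-c)<\nu<1$. Let $U(a)$ and $F(a)$ be the $L_p$-norms of $u$ and $f$ in $(t,x')$ at $x^1=a$. We have $u(t)=\int_0^\infty\cT(t,t-\tau)f(t-\tau)d\tau$. Since $1/2<\nu<1$,
$$
\int_0^\infty\Big(\frac a{\sqrt\tau}\wedge1\Big)^\nu\Big(\frac b{\sqrt\tau}\wedge1\Big)^\nu\frac{d\tau}{\sqrt\tau}\le N(a\wedge b)^\nu(a\vee b)^{1-\nu}.
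$$
Lemma \ref{green} and Minkowski's inequality therefore give
$$
a^{c-1}U(a)\le N\int_0^\infty\min\big\{(a/b)^{\nu+c-1},(b/a)^{\nu-c}\big\}\,b^{c+1}F(b)\,\frac{db}b .
$$
Both exponents are positive. Young's inequality in $L_p(\bR_+,da/a)$ yields
\begin{equation}\label{low}
\|M^{-1}u\|_{p,\theta}\le N\|Mf\|_{p,\theta}.
\end{equation}

\textbf{Step 2}. We use Krylov's localization (see \cite{KKL,kr99}), which involves only $x^1$. Fix a real $0\ne\zeta\in C_0^\infty(\bR_+)$ and put $\zeta_r=\zeta(x^1/r)$. For every function $w$ and integers $l$ and $n\ge0$,
$$
\int_0^\infty\|r^l(D_1^n\zeta_r)w\|_p^p\,r^{\theta-d-1}dr=C\|M^{l-n}w\|_{p,\theta}^p,\qquad C=C(l,n,p,\theta-d)>0 .
$$
Moreover
$$
(\partial_t-\cA)(\zeta_ru)=\zeta_rf-2(D_1\zeta_r)A^{1j}u_j-(D_1^2\zeta_r)A^{11}u,
$$
and $|A^{1j}u_j|\le N|u_x|$ by \eqref{entries}. Apply Theorem \ref{entire} to $r\zeta_ru$, and the last inequality of Lemma \ref{classical}(iii) to $\zeta_ru$ with $\varepsilon r$ in place of $\varepsilon$. Integrating the $p$-th powers in $r$, we obtain for $0<\varepsilon<1$
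\begin{align*}
\|Mu_t\|_{p,\theta}+\|Mu_{xx}\|_{p,\theta}&\le N\big(\|Mf\|_{p,\theta}+\|u_x\|_{p,\theta}+\|M^{-1}u\|_{p,\theta}\big),\\
\|u_x\|_{p,\theta}&\le N\varepsilon[u]_{p,\theta}+N\varepsilon^{-1}\|M^{-1}u\|_{p,\theta}.
\end{align*}
For small $\varepsilon$ these inequalities and \eqref{low} imply \eqref{est par}.
\end{proof}

The same localization, applied to Lemma \ref{classical}(ii), shows that
\begin{equation}\label{upper}
\|M\cA u\|_{p,\theta}\le N[u]_{p,\theta}.
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{thm ell}}]
Let $u\in C_0^\infty(\bR^d_+)$ and $0\ne\eta\in C_0^\infty(\bR)$. Apply \eqref{est par} to $\eta(t/R)u(x)$, divide by $R^{1/p}$ and let $R\to\infty$. This gives \eqref{est ell} with the same constant, and the estimate extends by density. Poisson's equation is solvable in this class \cite{kr99}, so existence follows by the method of continuity along $(1-\lambda)\Delta+\lambda\cA$.
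\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm sharp}}]
As just seen, \eqref{est par} implies \eqref{est ell} with the same constant. Translating a compactly supported function toward $x^1=\infty$ shows that each of them implies, again with the same constant, the unweighted estimate of the highest derivatives in the whole space.

(i) Boundedness for $|1-2/p|<\cos\omega$ follows from Theorem \ref{thm par}. Let $|1-2/p|>\cos\omega$. Choose $0<\omega'<\omega$ with $\kappa_p\tan\omega'>1$ and put $w=e^{\ii\omega'}$. On the line take $h=e^{-(1+\ii\eta)x^2}$ with $\eta=\sqrt{p-1}\,\mathrm{sign}(p-2)$. Integration by parts gives
$$
\frac1p\frac d{dt}\|e^{tw\Delta}h\|_p^p\Big|_{t=0}=8(p-1)(\kappa_p\sin\omega'-\cos\omega')\int x^2|h|^pdx>0 .
$$
By scaling, $e^{w\Delta}$ has norm $c_0>1$ on $L_p(\bR)$, a known fact (see \cite{CD,Ep}). Testing on products shows that its norm on $L_p(\bR^n)$ is at least $c_0^n$.

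Let $\lambda=\ii e^{\ii\omega}$ and let $R_n$ be the norm of $(\lambda-\Delta)^{-1}$ on $L_p(\bR^n)$. By scaling and conjugation, $\|(\mu-\Delta)^{-1}\|=R_n/|\mu|$ on the two rays $|\arg\mu|=\pi/2+\omega$. Integration over these rays gives
$$
e^{w\Delta}-e^\Delta=\frac1{2\pi\ii}\int(e^{w\mu}-e^\mu)(\mu-\Delta)^{-1}d\mu,
$$
so $c_0^n\le1+NR_n$. Choose $\phi\in W^2_p(\bR^n)$ with $\|\phi\|_p=1$ and $\|(\lambda-\Delta)\phi\|_p\le2/R_n$, and put $u=\bar\phi(y)\phi(z)$. Since $e^{\ii\omega}\bar\lambda+e^{-\ii\omega}\lambda=0$ and $\lambda+\bar\lambda=-2\sin\omega$,
$$
\|\cA u\|_p\le4/R_n,\qquad\|\Delta u\|_p\ge2\sin\omega-4/R_n .
$$
With Lemma \ref{classical}(ii) this proves the exponential growth.

Finally let $|1-2/p|=\cos\omega$. Replacing $\omega$ by $\omega+\varepsilon$ changes $\cA u$ by at most $N\varepsilon\|\Delta u\|_p$ in $L_p$. A uniform estimate in the whole space for $\omega$ would thus give one for a slightly larger angle, which we have excluded.

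(ii) Let $\Lambda=\mathrm{diag}(1,K)$. By \cite{CM06}, $\Lambda\,d^2/dx^2$ is $L_p$-dissipative if and only if $(1/2-1/p)^2(1+K)^2\le K$. Choose $K>1$ violating this. By scaling, the semigroup then has the same norm $c_0>1$ at all positive times. On $(\bC^2)^{\otimes d}$ let $\cA=\sum_j\Lambda_jD_j^2$, where $\Lambda_j$ acts as $\Lambda$ on the $j$-th factor. Testing on tensor products gives $\|e^\cA\|\ge c_0^d$.

Suppose that $\|u_t\|_p\le C\|u_t-\cA u\|_p$ on $\bR^{1+d}$. Taking $u=\eta(t/R)e^{\mu t}h(x)$ with $\eta\in C_0^\infty(\bR)$ and letting $R\to\infty$, we get $\|\mu(\mu-\cA)^{-1}\|\le C$ for imaginary $\mu\ne0$. For each fixed $d$ this operator function is bounded and holomorphic in the right half-plane, so the bound $C$ holds there too by the Phragm\'en-Lindel\"of principle. Therefore
$$
c_0^d\le\|e^\cA\|=\Big\|\frac1{2\pi\ii}\int_{\re\mu=1}e^\mu(\mu-\cA)^{-2}d\mu\Big\|\le2C^2 ,
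$$
which proves (ii).
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor inf}}]
Let $u$ be one of the finite sums defining $\frH$. It depends on finitely many space variables, say $d$, and we view it as a periodic function of $x'\in\bR^{d-1}$. Apply \eqref{est par} and \eqref{upper}, with $\theta=d+\alpha$, to $\eta(x'/R)u$, where $0\ne\eta\in C_0^\infty(\bR^{d-1})$. Divide by $R^{(d-1)/p}$ and let $R\to\infty$. We find that the norm of $u$ in $\frH$ is equivalent to the norm of $M(u_t-\cA u)$, with constants independent of $d$ and hence of $u$. This holds uniformly along the segment from $\Delta$ to $\cA$.

By the method of continuity it remains to show that the range is dense when $\cA=\Delta$. For $f=\psi(t,x^1)e^{\ii k\cdot x'}$, solve $v_t=v''-|k|^2v+\psi$ by Theorem \ref{known} with $d=1$. The function $ve^{\ii k\cdot x'}$ solves the equation and has finite norm, because $|k||v|\le|k|^2|Mv|+|M^{-1}v|$. Cutting off and mollifying $v$ shows that it belongs to $\frH$.
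\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor stoch}}]
By \cite{KrL}, for our $p$ and $\theta$ the equation $dv=\Delta v\,dt+g^kdw^k_t$, $v(0)=0$, has a unique solution with $\bE[v]^p_{p,\theta}<\infty$, and it depends continuously on $g$. The difference $u-v$ must solve, path by path, system \eqref{par} with free term $f+\cA v-\Delta v$. The solution of that system is predictable, since the method of continuity constructs it by successive approximations which use only the past. By Theorem \ref{thm par} and \eqref{upper}, it remains to estimate $v$ independently of $d$.

We may assume that $g$ is a finite sum of bounded predictable step processes multiplied by functions in $C_0^\infty(\bR^d_+)$. Then $v$ is the stochastic convolution of $g$ with the Dirichlet heat semigroup. The Dirichlet heat kernel $k_\tau(a,b)$ of the half line satisfies
$$
\int_0^\infty k_\tau(a,b)^2d\tau=\frac1{2\pi}\log\frac{a^2+b^2}{|a^2-b^2|}=:\ell(a/b)^2 .
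$$
Let $V(a)$ and $F(a)$ be the $L_p$-norms of $v$ and $g$ at $x^1=a$ in all the other variables, including the random one. The inequalities of Burkholder-Davis-Gundy and Minkowski give $V(a)\le N\int_0^\infty\ell(a/b)F(b)\,db$. For $c=(\theta-d+1)/p$ the function $r^{c-1}\ell(r)$ is integrable against $dr/r$. As in the proof of \eqref{low}, we conclude that
$$
\bE\|M^{-1}v\|^p_{p,\theta}\le N\bE\|g\|^p_{p,\theta}.
$$
In the whole space, if $d\bar v=(\Delta\bar v+\bar f)dt+\bar g^kdw^k_t$ and $\bar v(0)=0$, then the Burkholder-Davis-Gundy inequality, Lemma \ref{LP} and Theorem \ref{entire} give
$$
\bE\|\bar v_{xx}\|_p^p\le N\bE(\|\bar f\|_p^p+\|\bar g_x\|_p^p).
$$
We apply this to $\bar v=r\zeta_rv$ and integrate in $r$ as in Step 2 of the proof of Theorem \ref{thm par}. The interpolation inequality of that step then gives
$$
\bE[v]^p_{p,\theta}\le N\bE\big(\|M^{-1}v\|^p_{p,\theta}+\|g\|^p_{p,\theta}+\|Mg_x\|^p_{p,\theta}\big),
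$$
which completes the proof.
\end{proof}

\begin{thebibliography}{99}
{\small

\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, {\em Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.

\bibitem{BPH} F.G.S.L. Brand\~ao, M. Piani and P. Horodecki, {\em Generic emergence of classical features in quantum Darwinism}, Nature Commun. {\bf 6} (2015), 7908.

\bibitem{CD} A. Carbonaro and O. Dragi\v cevi\'c, {\em Convexity of power functions and bilinear embedding for divergence-form operators with complex coefficients}, J. Eur. Math. Soc. {\bf 22} (2020), 3175-3221.

\bibitem{CM05} A. Cialdea and V. Maz'ya, {\em Criterion for the $L^p$-dissipativity of second order differential operators with complex coefficients}, J. Math. Pures Appl. {\bf 84} (2005), 1067-1100.

\bibitem{CM06} A. Cialdea and V. Maz'ya, {\em Criteria for the $L^p$-dissipativity of systems of second order differential equations}, Ric. Mat. {\bf 55} (2006), 233-265.

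\bibitem{Co} M. Cowling, {\em Harmonic analysis on semigroups}, Ann. of Math. {\bf 117} (1983), 267-283.

\bibitem{DLP} M. Dindo\v s, J. Li and J. Pipher, {\em The $p$-ellipticity condition for second order elliptic systems and applications to the Lam\'e and homogenisation problems}, J. Differential Equations {\bf 302} (2021), 367-405.

\bibitem{DK11} H. Dong and D. Kim, {\em On the $L_p$-solvability of higher order parabolic and elliptic systems with BMO coefficients}, Arch. Ration. Mech. Anal. {\bf 199} (2011), 889-941.

\bibitem{DK15} H. Dong and D. Kim, {\em Elliptic and parabolic equations with measurable coefficients in weighted Sobolev spaces}, Adv. Math. {\bf 274} (2015), 681-735.

\bibitem{Ep} J.B. Epperson, {\em The hypercontractive approach to exactly bounding an operator with complex Gaussian kernel}, J. Funct. Anal. {\bf 87} (1989), 1-30.

\bibitem{GV} C. Gallarati and M. Veraar, {\em Evolution families and maximal regularity for systems of parabolic equations}, arXiv:1510.07643.

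\bibitem{Ha} R.S. Hamilton, {\em A matrix Harnack estimate for the heat equation}, Comm. Anal. Geom. {\bf 1} (1993), 113-126.

\bibitem{KKL} D. Kim, K.-H. Kim and K. Lee, {\em Parabolic systems with measurable coefficients in weighted Sobolev spaces}, Commun. Pure Appl. Anal. {\bf 21} (2022); arXiv:1809.01325.

\bibitem{KL} K.-H. Kim and K. Lee, {\em A weighted $L_p$-theory for second-order elliptic and parabolic partial differential systems on a half space}, arXiv:1204.2325.

\bibitem{KN} V. Kozlov and A. Nazarov, {\em The Dirichlet problem for non-divergence parabolic equations with discontinuous in time coefficients}, Math. Nachr. {\bf 282} (2009), 1220-1241.

\bibitem{kr94} N.V. Krylov, {\em A generalization of the Littlewood-Paley inequality and some other results related to stochastic partial differential equations}, Ulam Quart. {\bf 2} (1994), 16-26.

\bibitem{kr99} N.V. Krylov, {\em Weighted Sobolev spaces and Laplace's equation and the heat equations in a half space}, Comm. Partial Differential Equations {\bf 24} (1999), 1611-1653.

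\bibitem{KrL} N.V. Krylov and S.V. Lototsky, {\em A Sobolev space theory of SPDEs with constant coefficients in a half space}, SIAM J. Math. Anal. {\bf 31} (1999), 19-33.

\bibitem{KP} N.V. Krylov and E. Priola, {\em Poisson stochastic process and basic Schauder and Sobolev estimates in the theory of parabolic equations}, Arch. Ration. Mech. Anal. {\bf 225} (2017), 1089-1126.

\bibitem{St70} E.M. Stein, {\em Topics in Harmonic Analysis Related to the Littlewood-Paley Theory}, Princeton University Press, 1970.

\bibitem{St83} E.M. Stein, {\em Some results in harmonic analysis in $\bR^n$, for $n\to\infty$}, Bull. Amer. Math. Soc. {\bf 9} (1983), 71-73.

}
\end{thebibliography}
\end{document}
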